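# Charge-density-wave memory beyond all orders of perturbation theory in tilted Fermi-Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Ultracold fermions in a tilted chain remember an initial charge-density wave for hundreds of tunneling times. This memory has been explained with low-order effective Hamiltonians and simulations of short chains, which leave its lifetime in large systems open. Here we prove lower bounds on that lifetime for the full Fermi-Hubbard Hamiltonian, uniformly in the number of atoms. For almost every interaction strength and spin-dependent tilt, weak tunneling generates a hierarchy of kinetic constraints. After a sudden quench, the imbalance survives for a number of tunneling times that grows at least as the seventh power of the tilt, and short-range order survives for a stretched-exponential time. For exponentially many weakly dressed density waves, including the Néel-ordered one, the imbalance itself survives for a stretched-exponential time. At the interaction-tilt resonance, we prove that the effective dynamics keeps the imbalance at or above 1/13 at all times.**

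A linear potential can obstruct thermalization without disorder. Two proposed mechanisms are Stark many-body localization [1,2] and the fragmentation of Hilbert space by dipole conservation [3–5]. Scherg et al. [6] observed that a period-two charge-density wave (CDW) in a tilted Fermi-Hubbard chain persists for 700 tunneling times. They traced this to fragmented effective Hamiltonians and to the energy cost of doublons, and they expected higher-order processes to melt the CDW eventually. At resonance, their evidence for a nonzero steady-state imbalance came from chains of up to 19 sites. Later work examined the roles of doublons and of the tilt difference between the spins [7], scars [8], and high-order resonances [9].

Existing rigorous results do not determine whether the CDW survives. Spectral localization [10] and particle confinement [11] are known at fixed particle number. The stability bound of Ref. [11] requires widely separated particles and deteriorates with their number. At positive density, prethermalization theorems [12–16] protect charges that have large coefficients in the Hamiltonian. Here these are the dipole moments and the doublon number, which do not distinguish a CDW from a uniform gas without doublons.

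In this work we show that the chain generates four further conservation laws, and that together they can fix the CDW. Our method iterates the normal form of Refs. [12–15]. Gallone and Langella [15] obtained conserved pair counts in an extended Hubbard model where those counts appear as large bare couplings. Here the couplings are produced by the tunneling itself, so we must show that they dominate the competing processes it also produces. Related ideas are the stabilization of crystals by density interactions in thin-torus quantum Hall systems [5,17], engineered hierarchies of symmetries [18], and long-lived dressed metastable states [19].

We consider $N\ge2$ atoms on an infinite chain, with $\hbar=1$ and

$$H=-J\sum_{i,\sigma}\big(c^\dagger_{i\sigma}c_{i+1,\sigma}+\text{h.c.}\big)+\Delta_\uparrow P_\uparrow+\Delta_\downarrow P_\downarrow+UD_0 .\tag{1}$$

Here $J,\Delta_\sigma>0$, and $P_\sigma=\sum_i i\,n_{i\sigma}$ are the dipole moments. The numbers of opposite-spin pairs at distance $r$ are

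$$D_0=\sum_i n_{i\uparrow}n_{i\downarrow},\qquad D_r=\sum_{i,\sigma}n_{i\sigma}n_{i+r,\bar\sigma}\quad(r\ge1).$$

A *CDW state* has one atom on each of the sites $2,4,\dots,2N$ and an arbitrary pure or mixed spin state. This includes the random spin mixture of Ref. [6]. The imbalance is $\mathcal I=1-2\langle N_o\rangle/N$, where $N_o$ counts atoms on odd sites. We set $\lambda=J/\Delta_\downarrow$ and $\tau=1/J$.

Our first two results hold for Lebesgue-almost every $\omega=(\Delta_\uparrow,\Delta_\downarrow,U)$ and all $\lambda<\lambda_0$. They involve the time

$$t_*=\tau\exp\big(b\lambda^{-\beta}\big).\tag{2}$$

The exponent $\beta>0$ is an absolute constant. The positive constants $\lambda_0$, $b$ and $C$ depend only on $\omega$.

The first result concerns the sudden quench used in the experiment. To measure correlations at distance two, define $\Phi=\sum_{i,\sigma}v_\sigma n_{i\sigma}n_{i+2,\bar\sigma}$ with

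$$v_\sigma=\frac{U}{2\Delta_\sigma^3(2\Delta_\sigma+U)}+\frac{U(\Delta_\sigma-\Delta_{\bar\sigma})}{\Delta_\uparrow^2\Delta_\downarrow^2(\Delta_\sigma-\Delta_{\bar\sigma}+U)}+\frac{U}{2\Delta_{\bar\sigma}^3(2\Delta_{\bar\sigma}-U)} .\tag{3}$$

**Theorem 1.** *Let any CDW state evolve under $H$.*

*(a) For all $t\ge0$,*
$$1-\mathcal I(t)\le C\big(\lambda^2+\lambda^7\,t/\tau\big).$$

*(b) For $0\le t\le t_*$,*
$$\langle D_0+D_1\rangle_t\le C\lambda^2N,\qquad|\langle\Phi\rangle_t-\langle\Phi\rangle_0|\le C\lambda N .$$

*(c) If $v_\uparrow v_\downarrow>0$ and the initial spins are Néel ordered, then $N-\langle D_2\rangle_t\le C(1+\lambda^2N)$ for $0\le t\le t_*$.*

For comparison, the terms omitted from the effective Hamiltonians of Ref. [6] have rates of order $\lambda^3/\tau$ when $U\sim\Delta_\sigma$. Part (b) excludes relaxation to an uncorrelated quarter-filled gas, which has $D_1=N/4$. In part (c), $N-D_2$ counts atoms that lack an opposite-spin partner two sites to their right. A long chain therefore retains crystalline domains of mean length at least of order $\lambda^{-2}$. The sign condition holds near the experimental ratios $\Delta_\uparrow:\Delta_\downarrow:U=0.9:1:1.5$.

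The second result protects the imbalance itself up to $t_*$. Let $\mathcal C_N$ be spanned by the CDW configurations in which no three consecutive spins are equal, the first two spins differ, and the last two spins differ. It contains the Néel states. Its dimension is twice the Fibonacci number $F_{N-1}$.

**Theorem 2.** *There is a quasi-local unitary $W$, independent of $N$, that changes each local observable by $O(\lambda)$ and has the following property. If $W^\dagger\psi$ with $\psi\in\mathcal C_N$ evolves under $H$, each of the sites $2,4,\dots,2N$ is singly occupied with probability $1-O(\lambda^2)$ up to time $t_*$. In particular,*

$$1-\mathcal I(t)\le C\lambda^2\qquad(0\le t\le t_*).\tag{4}$$

*For an undressed configuration in $\mathcal C_N$, Eq. (4) holds with $CN\lambda^2$ on the right.*

Both results follow from a comparison of perturbative orders. Virtual tunneling couples opposite spins at distance $r$ at order $J^{2r}$. A rearrangement that conserves both dipole moments requires several hops, and it requires more when opposite spins are kept apart (Sect. S2):

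| Distances at which opposite spins are absent | none | 0 | 0, 1 | 0, 1, 3 |
|---|---|---|---|---|
| Lower bound on the order of a rearrangement | 4 | 6 | 8 | 10 |

The constraints already established thus delay motion long enough for the next, weaker interaction to become a constraint. This yields conservation of $D_1,\dots,D_4$ in turn. The space $\mathcal C_N$ is then isolated because it maximizes $2D_2+D_4$ among states without doublons.

The third result concerns the resonance studied in Ref. [6], which the generic parameters above exclude.

**Theorem 3.** *Let $\Delta_\uparrow=\Delta_\downarrow=\Delta$ and $U=2\Delta-8J^2/(3\Delta)$. Under the second-order effective Hamiltonian, every CDW state satisfies*

$$\mathcal I(t)\ge\tfrac1{13}\qquad\text{for all }t\text{ and all }N.\tag{5}$$

*Under $H$, for small $\lambda$ and $t\ge0$, it satisfies $\mathcal I(t)\ge\frac1{13}-C(\lambda+\lambda^2t/\tau)$.*

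The proof describes the resonant fragment by tilings with four tiles. The tiles that place atoms on odd sites have negative energy, so energy conservation limits their density. No assumption of thermalization within the fragment is needed.

In conclusion, kinetic constraints protect CDW order in the tilted Fermi-Hubbard chain at positive density and beyond every order of perturbation theory. The statements about $H$ are asymptotic. We have not evaluated $\lambda_0$ or optimized $\beta$, so they give no quantitative prediction at $\Delta\approx3J$. They also omit holes and harmonic confinement. It remains open whether the imbalance of an infinite, suddenly quenched chain outlives every power of $1/\lambda$.

## Methods

**Interactions and norms.** We fix $\omega$ and expand in $J$. An *interaction* is a sum $Z=\sum_SZ_S$ over finite intervals. Each $Z_S$ acts within $S$, conserves both atom numbers, and vanishes when $S$ is empty. Following Ref. [12], set

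$$\|Z\|_\kappa=\sup_x\sum_{S\ni x}e^{\kappa|S|}\|Z_S\| .$$

We write $Z=O(\theta)$ if $\|Z\|_\kappa\le C\theta$ for some $\kappa>0$ independent of $J$. On $N$-atom states, $\|Z\|\le N\|Z\|_0$.

The commutator of two overlapping terms is assigned to the union of their intervals. Since $|S|e^{-\delta|S|}\le1/(e\delta)$, we have $\|[A,Z]\|_{\kappa-\delta}\le4\|A\|_\kappa\|Z\|_\kappa/(e\delta)$. Applying this $m$ times with loss $\delta/m$ gives

$$\big\|[A_1,\dots[A_m,Z]\dots]\big\|_{\kappa-\delta}\le m!\,(4/\delta)^m\,\|Z\|_\kappa\prod_i\|A_i\|_\kappa .\tag{6}$$

**Rotations.** A *rotation of size $\alpha$* is a finite product $W$ of exponentials $e^{A_j}$, where the $A_j$ are anti-Hermitian interactions and $\sum_j\|A_j\|_\kappa\le\alpha$. By Eq. (6), the terms of degree $m$ in $WZW^\dagger$ have total $\kappa/2$-norm at most $(8\alpha/\kappa)^m\|Z\|_\kappa$. For small $\alpha$, therefore,

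$$\|WZW^\dagger-Z\|_{\kappa/2}\le C\alpha\|Z\|_\kappa .\tag{7}$$

At fixed $N$, all generators below are bounded and have bounded commutators with the tilt. They thus preserve the domain of $H$.

Suppose that $O_x=O(\theta)$ uniformly in $x$, and that every term of $O_x$ contains the site $x$. Let $N_S$ count the atoms in $S$. The bound $\|Z_S\psi\|\le\|Z_S\|\langle N_S\rangle_\psi^{1/2}$ and the Cauchy-Schwarz inequality give

$$\sum_x\|O_x\psi\|^2\le C\theta^2\sum_{x,y}e^{-\kappa|x-y|}\langle n_y\rangle_\psi\le C'\theta^2N .\tag{8}$$

Each of $F=N_o,\ D_0,\ D_1,\ N-D_2$ is a sum of local projectors $p_x$. Applying Eq. (8) to $W^\dagger p_xW-p_x$ and using the triangle inequality yields

$$\big|\langle F\rangle_{W\psi}^{1/2}-\langle F\rangle_\psi^{1/2}\big|\le C\alpha\sqrt N .\tag{9}$$

**Light cone.** Let an even observable $O$ at site $x$, of norm at most one, evolve under finite-range couplings of strength $g$ and arbitrary on-site terms. The latter are removed in the interaction picture. The Lieb-Robinson bound [20] states that $\|[Z_S,O(t)]\|\le C\|Z_S\|\min\{1,e^{Cg|t|-\operatorname{dist}(x,S)}\}$. Summation over $S$ gives

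$$\|[Z,O(t)]\|\le C(1+g|t|)\,\|Z\|_0 .\tag{10}$$

## Supplementary information

Sections S1–S4 construct the hierarchy of constraints, and Sects. S5–S7 prove the three theorems. By linearity it suffices to treat pure initial states.

### S1. Effective Hamiltonian to ninth order

Write $H=H_0+JT$ and $T=\sum_kT_k$, where $T_k$ contains the hops that change $(P_\uparrow,P_\downarrow,D_0)$ by $k=(k_\uparrow,k_\downarrow,k_0)$. A nested commutator $Y_k$ of these operators has a definite total $k$, so $[H_0,Y_k]=(k\cdot\omega)Y_k$. Conjugation by $\exp[J^n\sum_kY_k/(k\cdot\omega)]$ removes the chosen components at order $J^n$ and otherwise changes only higher orders.

We take $\omega$ with rationally independent entries and perform two rounds of this Schrieffer-Wolff procedure, each for $n=1,\dots,9$. The first removes the components with $(k_\uparrow,k_\downarrow)\ne0$. The second removes those with $k_0\neq0$. No odd orders remain, since every hop changes $P_\uparrow+P_\downarrow$ by one. A rotation of size $O(J)$ thus brings $H$ to

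$$H_0+\sum_{r=1}^4J^{2r}(E_r+X_r)+O(J^{10}),\tag{S1}$$

where Eq. (6) controls the remainder. Here $E_r$ is diagonal in the occupation basis and $X_r$ is off-diagonal. Their terms conserve $P_\uparrow$, $P_\downarrow$ and $D_0$, and have two further properties.

(i) An order-$n$ term on $S$ is a combination of products of $n$ hops that use every bond of $S$. Its matrix elements are translation-invariant rational functions of $\omega$ with rational coefficients.

(ii) The term has no off-diagonal elements on states in which $S$ holds only one species. On such states all hops act as quadratic operators, and so do their nested commutators. A quadratic one-species operator that conserves number and dipole moment is diagonal.

### S2. Selection rules for correlated tunneling

**Lemma 1.** *Suppose an order-$n$ term of the sum in Eq. (S1) connects different configurations $\eta,\eta'$ of its interval $S$.*

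*(a) Always $n\ge4$.*

*(b) If both have $D_0=0$, then $n\ge6$.*

*(c) If both have $D_0=D_1=0$, then $n\ge8$, and $n=8$ requires $D_3>0$ in one of them.*

*Proof.* Let $j_\sigma$ be the net number of spin-$\sigma$ atoms transferred to the right across a bond. It vanishes outside $S$ and sums to zero by dipole conservation. By the Pauli principle it differs by at most one on adjacent bonds.

Call a bond of $S$ *idle* if $j_\uparrow=j_\downarrow=0$ there. Let $z$ be the number of idle bonds, and put $m_\sigma=\sum|j_\sigma|$. By (i), each idle bond is crossed at least twice, so

$$n\ge m_\uparrow+m_\downarrow+2z .\tag{S2}$$

A *run* is a maximal string of bonds with $j_\sigma\ne0$. It has a fixed sign. Species $\sigma$ occupies one end site of the run in $\eta$ and the other in $\eta'$. A moving species has runs of both signs, each sign contributing $m_\sigma/2$, and these runs are separated by bonds with $j_\sigma=0$.

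(a) If both species move, then $m_\uparrow+m_\downarrow\ge4$. If only $\sigma$ moves, then $m_\sigma\ge2$ and $z\ge1$.

(b) Let $n=4$. If only $\uparrow$ moves, $S$ has four sites and the move is $\{1,4\}\leftrightarrow\{2,3\}$. By (ii), $S$ contains a stationary $\downarrow$ atom, which forms a doublon in $\eta$ or $\eta'$.

If both species move, each uses two nonadjacent bonds and no bond is idle. Up to exchange of the spins, the moves are $\{1,4\}\leftrightarrow\{2,3\}$ and $\{2,5\}\leftrightarrow\{3,4\}$. The set $\{2,3\}$ meets both sets of the other species, so again there is a doublon.

(c) *One species moves.* Say it is $\uparrow$. By (ii) there is a stationary $\downarrow$ atom at some $x\in S$. The sites $x-1,x,x+1$ hold no $\uparrow$ atom in either configuration. Hence $j_\uparrow$ is constant on the four bonds between $x-2$ and $x+2$. There are three cases.

- The constant is nonzero. Then $m_\uparrow\ge8$ and $z\ge1$, so $n\ge10$.
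- It is zero, with runs on both sides of $x$. Then $z\ge4$, so $n\ge10$.
- It is zero, with all runs on one side. Then $z\ge3$, so $n\ge8$.

In the last case, equality forces the move

$$\downarrow0\uparrow0\,0\uparrow\;\;\leftrightarrow\;\;\downarrow0\,0\uparrow\uparrow0$$

or its mirror image. The configuration on the right has $D_3>0$.

*Both species move.* We show that $n\ge10$. Call a maximal string of non-idle bonds a *block*, so that $z$ is at least the number of blocks minus one. The two sites of a run of length one hold no atom of the other species in either configuration. The transfer of that other species is therefore constant on this bond and its two neighbors. Such a run is either a block by itself or lies strictly inside a run of the other species of length at least three.

Suppose $m_\uparrow=2$, the case $m_\downarrow=2$ being symmetric. Both $\uparrow$ runs have length one, so no block contains two $\downarrow$ runs. If an $\uparrow$ run lies inside a $\downarrow$ run, then $m_\downarrow\ge6$ and $z\ge1$. Otherwise there are at least four blocks and $z\ge3$. Either way $n\ge10$.

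The only remaining possibility with $n\le8$ is $m_\uparrow=m_\downarrow=4$ and $z=0$. All runs then have length at most two, and length one is excluded by the preceding observation. Runs of opposite species cannot be offset by one site, because an end of one would be adjacent to both ends of the other. The runs therefore divide $S$ into cells of two bonds, and there are at least two cells. Adjacent cells cannot carry the same species, so each cell carries exactly one and the species alternate. At the common site of two cells, one species must arrive and the other leave, since there are no doublons. All transfers then have the same sign, contradicting dipole conservation. ∎

### S3. Pair counts from diagonal energies

**Lemma 2.** *There is an absolute constant $p$ such that the following holds for almost every $\omega$.*

*(a) Let $Q\in\{H_0,E_1,\dots,E_4\}$. The distinct changes $\nu$ of $Q$ produced by rearranging atoms within an interval of $\ell$ sites satisfy $\sum_{\nu\ne0}|\nu|^{-1}\le C\ell^p$.*

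*(b) For $0\le r\le4$, a term that commutes with $H_0,E_1,\dots,E_r$ also commutes with $P_\uparrow,P_\downarrow,D_0,\dots,D_r$.*

*Proof.* (a) Let $f_1,\dots,f_m$ list the entries of $\omega$ and the finitely many values of the local terms of $E_1,\dots,E_4$. Every $\nu$ equals $k\cdot f$ for some $k\in\mathbb Z^m$ with $|k|\le C\ell^2$. After multiplication by a common denominator, $k\cdot f$ becomes an integer polynomial $g_k(\omega)$ of degree at most a fixed $d$.

The Remez inequality [21] states that $\sup_\Omega|g|\le(12|\Omega|/|\Omega'|)^d\sup_{\Omega'}|g|$ for such a polynomial, a cube $\Omega\subset\mathbb R^3$ and a measurable subset $\Omega'$. For nonzero integer polynomials of degree at most $d$, the left side is bounded below by a positive constant. Thus, if $g_k\not\equiv0$, the subset of $\Omega$ where $|g_k|\le|k|^{-d(m+1)}$ has measure at most $C|k|^{-m-1}$. This is summable over $k$. By the Borel-Cantelli lemma, almost every $\omega$ satisfies

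$$k\cdot f\equiv0\quad\text{or}\quad|k\cdot f(\omega)|\ge C^{-1}|k|^{-d(m+1)}\qquad\text{for every }k.\tag{S3}$$

Summing over $|k|\le C\ell^2$ proves (a).

(b) We compute the $E_r$ to first order in $U$, as coefficients of a formal series in $J$. The denominators of the first round are regular at $U=0$. There its first generator is exactly the Wannier-Stark transformation, because left and right hopping commute on the infinite chain. It maps $H$ to $H_0$, and all later generators vanish as matrices.

Let $G$ be the first-round rotation and $K=GHG^{-1}$. Then

$$\partial_UK=GD_0G^{-1}+[(\partial_UG)G^{-1},K].$$

At $U=0$ the commutator has no elements between configurations with equal $P_\uparrow$ and $P_\downarrow$. Through order $J^9$, $\partial_UK|_{U=0}$ is therefore the part of $GD_0G^{-1}$ that conserves both dipole moments. The Wannier-Stark orbitals are Bessel functions, so this part is diagonal and equals $\sum_{s\ge0}w_sD_s$, with

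$$w_s=\sum_x\mathcal J_x^2\Big(\frac{2J}{\Delta_\uparrow}\Big)\mathcal J_{x-s}^2\Big(\frac{2J}{\Delta_\downarrow}\Big)=\gamma_sJ^{2s}+O(J^{2s+2}),$$

$$\gamma_s=\sum_{x=0}^s\big[x!\,(s-x)!\,\Delta_\uparrow^x\Delta_\downarrow^{s-x}\big]^{-2}>0 .$$

After the first round, the corrections to $H_0$ are thus of order $U$, and their off-diagonal elements are of order $U^2$. The second-round generators are consequently of order $U$. They commute with both $P_\sigma$, so they change the Hamiltonian only at order $U^2$. Hence $E_r$ is regular at $U=0$, and

$$\partial_UE_r\big|_{U=0}=\gamma_rD_r+\text{a linear combination of }D_0,\dots,D_{r-1}.\tag{S4}$$

Now suppose two configurations have equal $H_0,E_1,\dots,E_r$ at the given $\omega$. By Eq. (S3), these equalities hold identically in $\omega$. Equality of $H_0$ gives equality of $P_\uparrow,P_\downarrow,D_0$. Equation (S4) then gives equality of $D_1,\dots,D_r$ by induction. ∎

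Small $U$ was used only to compare rational functions. The lemma does not require the physical interaction to be weak.

### S4. Removal of nonresonant terms

We need a version of the prethermal normal form [12–15] with an explicit bound on the resonant correction.

Fix $Q$ as in Lemma 2. Decompose each term of an interaction $V$ as $V_S=\sum_\nu V_{S,\nu}$, with $[Q,V_{S,\nu}]=\nu V_{S,\nu}$. The component $V_{S,\nu}$ is the time average of $e^{-i\nu t}e^{iQt}V_Se^{-iQt}$. It keeps a subset of the matrix elements of $V_S$, has no larger norm, and acts on $S$ enlarged by a fixed number of sites. Let $\overline V$ collect the components with $\nu=0$.

Let $\Pi^0_S$ project onto states with no doublon in $S$. We write $Z\Pi^0$ for the interaction with terms $Z_S\Pi^0_S$, and likewise for other projectors.

**Lemma 3.** *Let $0<\kappa\le1$. Let $B,V$ be Hermitian interactions with $\|B\|_\kappa+\|V\|_\kappa\le\epsilon$, and let every term of $B$ commute with $Q$. For small $\epsilon$, a rotation of size $O(\|V\|_\kappa)$ transforms $Q+B+V$ into*

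$$Q+B+\overline V+B'+R .$$

*Every term of $B'$ commutes with $Q$, and for some $b'>0$,*

$$\|B'\|_{\kappa/4}\le C\big(\|V\|_\kappa+\epsilon^2\big)\|V\|_\kappa,\qquad\|R\|_{\kappa/4}\le e^{-b'\epsilon^{-1/(p+1)}} .\tag{S5}$$

*Any diagonal operator conserved by all terms of $B$ and $V$ is conserved by all terms constructed. If $D_0$ is such an operator, the first bound also holds with $B'\Pi^0,V\Pi^0$ in place of $B',V$.*

*Proof.* Start from $B_0=B$, $V_0=V$ and $\kappa_0=\kappa$. At step $j$, put $u_j=\|V_j\|_{\kappa_j}$ and $A_j=\sum_S\sum_{\nu\neq0}(V_j)_{S,\nu}/\nu$. Then $[A_j,Q]=\overline{V_j}-V_j$, and Lemma 2(a) gives $\|A_j\|_{\kappa_j-\delta}\le C\delta^{-p}u_j$.

Conjugation by $e^{A_j}$ produces $Q+B_{j+1}+V_{j+1}$, where $B_{j+1}=B_j+\overline{V_j}$ and

$$V_{j+1}=\sum_{m\ge1}\frac{\operatorname{ad}_{A_j}^mB_j}{m!}+\sum_{m\ge1}\frac{\operatorname{ad}_{A_j}^m(mV_j+\overline{V_j})}{(m+1)!}.$$

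As long as $u_j$ at least halves at each step, $\|B_j\|_{\kappa_j}\le C\epsilon$. Set $\kappa_{j+1}=\kappa_j-2\delta$ and $q=C\delta^{-p-1}u_j$. For $q\le1/2$, Eq. (6) gives

$$u_{j+1}\le Cq\epsilon,\qquad\big\|V_{j+1}-[A_j,B_j]\big\|_{\kappa_{j+1}}\le Cq(q\epsilon+u_j).$$

First take two steps with $\delta=\kappa/8$. This yields $u_1\le C\epsilon u_0$ and $u_2\le C\epsilon^2u_0$. The average of $[A_0,B_0]$ vanishes term by term, because $A_0$ has zero average and the terms of $B_0$ commute with $Q$. Hence $\|\overline{V_1}\|_{\kappa_1}\le Cu_0^2$.

Then take $n=\lfloor b''\epsilon^{-1/(p+1)}\rfloor$ steps with $\delta=\kappa/(8n)$. For small enough $b''$, each step has $q\le1/2$ and halves $u_j$. Thus $B'=\sum_{j=1}^{n+1}\overline{V_j}$ and $R=V_{n+2}$ satisfy Eq. (S5). The generator norms sum to at most $Cu_0+Cn^pu_2\le C'u_0$.

Commutators and frequency components preserve diagonal conservation laws. If $D_0$ is conserved, $\|Z_S\Pi_S^0\|$ is the norm of $Z_S$ on the invariant doublon-free subspace. The same estimates, for the same sequence of steps, hold on that subspace. ∎

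We apply the lemma at most five times, always with $\epsilon=CJ^2$. Take $\beta=2/(p+1)$ in Eq. (2), and choose $b$ small. By Eq. (7), the accumulated remainder, again denoted $R$, then satisfies

$$(1+t_*)^2R=O(J^{10}).\tag{S6}$$

### S5. Dynamics after a sudden quench

*Normal form.* Apply Lemma 3 to Eq. (S1) with $Q=H_0$ and $V$ the $O(J^{10})$ term. Up to $R$, this term is replaced by another of the same order that commutes with $H_0$.

Next set $H_0$ and $R$ aside and divide by $J^2$. Since $X_1=0$ by Lemma 1(a), we can apply Lemma 3 with

$$Q=E_1,\qquad B=\sum_{r=2}^4J^{2r-2}E_r,\qquad V=\sum_{r=2}^4J^{2r-2}X_r+O(J^8).$$

The generators commute with $H_0$. We have $V=O(J^2)$, while Lemma 1(b) gives $V\Pi^0=O(J^4)$. Equation (S5) then gives $B'=O(J^4)$ and $B'\Pi^0=O(J^8)$. The combined rotation $W_1$ has size $O(J)$, and $W_1HW_1^\dagger=K_1+R$ with

$$K_1=H_0+\sum_{r=1}^4J^{2r}E_r+M .$$

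By Lemma 2(b), each $M_S$ conserves $D_0$ and $D_1$. Taking the exterior of $S$ empty shows that it also conserves the numbers of these pairs inside $S$. It therefore commutes with $\Pi^0_S$, and with the projector $\Pi^1_S$ that excludes both kinds of pairs from $S$. Lemma 1 now gives

$$M=J^4\overline{X_2}+O(J^6),\qquad M\Pi^0=O(J^6),\qquad M\Pi^1=J^8\,\overline{X_4}\,\Pi^1+O(J^{10}).\tag{S7}$$

*Density of defects.* Let $\psi$ be a CDW state. We write $\langle\cdot\rangle'_t$ for expectations in $W_1e^{-iHt}\psi$, which evolves under $K_1+R$. By Eq. (9), $\langle N_o\rangle'_0$ and $\langle D_1\rangle'_0$ are at most $CJ^2N$.

Doublons are rarer. Let $JA$ be the first generator, which consists of single hops, and let $p_x=n_{x\uparrow}n_{x\downarrow}$. All other generators have total size $O(J^2)$, so

$$W_1^\dagger p_xW_1=p_x-J[A,p_x]+O(J^2).$$

The first two terms annihilate $\psi$, because one hop cannot create a doublon in a CDW. Equation (8) gives $\langle D_0\rangle'_0\le CJ^4N$. Only $R$ changes $D_0$ or $D_1$, so for $t\le t_*$,

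$$\langle D_0\rangle'_t\le CJ^4N,\qquad\langle D_1\rangle'_t\le CJ^2N .\tag{S8}$$

*Proof of Theorem 1(a).* Split $[M_S,N_o]$ using the projectors $1-\Pi_S^0$, $\Pi_S^0-\Pi_S^1$ and $\Pi^1_S$, all of which commute with it. The first projector is bounded by the number of doublons in $S$. The second is bounded by the number of adjacent opposite-spin pairs in $S$. The remaining part of the commutator vanishes unless $S$ holds an atom. Summing over $S$ and using Eqs. (S6)–(S8), we find

$$\Big|\frac{d}{dt}\langle N_o\rangle'_t\Big|\le C\big(J^4\langle D_0\rangle'_t+J^6\langle D_1\rangle'_t+J^8N\big)\le C'J^8N .$$

Integration and Eq. (9) give $\langle N_o\rangle_t\le C(J^2+J^8t)N$ for $t\le t_*$. For later times the claimed bound is trivial.

*Proof of Theorem 1(b).* The first claim follows from Eqs. (S8) and (9). For the second, we show that on every configuration

$$|E_2-\Phi|\le C(D_0+D_1).\tag{S9}$$

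A diagonal process crosses each of its bonds at least twice, so the terms of $E_2$ span at most three sites. Expand them in products of occupation numbers. The one-species products cancel in the sum, since a polarized gas is noninteracting and has $E_2=0$. Every mixed product other than $n_{i\sigma}n_{i+2,\bar\sigma}$ contains an opposite-spin pair at distance zero or one.

The coefficient of $n_{i\sigma}n_{i+2,\bar\sigma}$ is a nondegenerate fourth-order energy shift of two atoms. It vanishes at $U=0$, and $U$ enters only through paths whose middle state is a doublon. A doublon with relative tilt energy $e$ contributes $-g^2/(e+U)$. Here $g$ is the sum of the inverse intermediate energies over the two-hop paths leading to it. The three possible positions have

$$(e,g)=\Big(2\Delta_\sigma,\frac1{\Delta_\sigma}\Big),\quad\Big(\Delta_\sigma-\Delta_{\bar\sigma},\frac1{\Delta_\sigma}-\frac1{\Delta_{\bar\sigma}}\Big),\quad\Big(-2\Delta_{\bar\sigma},-\frac1{\Delta_{\bar\sigma}}\Big).$$

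Summing $g^2[1/e-1/(e+U)]$ gives $v_\sigma$ of Eq. (3). This proves Eq. (S9).

The operator

$$J^{-4}(K_1-H_0-J^2E_1)=E_2+\overline{X_2}+O(J^2)$$

commutes with $K_1$. Lemma 1(b) implies $|\langle\overline{X_2}\rangle'_t|\le C\langle D_0\rangle'_t$. Equations (S6), (S8) and (S9) therefore give

$$|\langle\Phi\rangle'_t-\langle\Phi\rangle'_0|\le CJ^2N\qquad(t\le t_*).\tag{S10}$$

Undoing the rotation costs at most $CJN$, by Eq. (7).

*Proof of Theorem 1(c).* We have

$$v_\uparrow N_\uparrow+v_\downarrow N_\downarrow-\Phi=\sum_{i,\sigma}v_\sigma n_{i\sigma}(1-n_{i+2,\bar\sigma}).$$

If $v_\uparrow v_\downarrow>0$, this is, up to an overall sign, bounded above and below by positive multiples of $N-D_2$. The Néel state has $N-D_2=1$, so Eq. (9) gives $\langle N-D_2\rangle'_0\le C(1+J^2N)$. Equation (S10) extends this bound to $t_*$, and Eq. (9) returns it to the laboratory frame. ∎

### S6. An invariant space of density waves

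**Lemma 4.** *A configuration of $N\ge2$ atoms without doublons satisfies $2D_2+D_4\le2N-2$. Equality holds exactly for translates of the configurations spanning $\mathcal C_N$.*

*Proof.* Give each triple of sites $\{x,x+2,x+4\}$ a weight equal to twice its atom number minus three times its number of opposite-spin pairs. The weights sum to $3(2N-2D_2-D_4)$, and they take the following values.

| Content | empty | one atom | two opposite | two equal | three mixed | three equal |
|---|---|---|---|---|---|---|
| Weight | 0 | 2 | 1 | 4 | 0 | 6 |

A sublattice with one atom has total weight 6. If it holds at least two atoms, its first two nonempty triples weigh at least $2+1$. So do its last two, and these four triples are distinct. The total weight is thus at least 6, which is the inequality.

Equality requires that only one sublattice be occupied, that each end consist of two opposite spins at distance two, and that all intermediate triples have weight zero. If there are intermediate triples, the first is nonempty and hence full and mixed. By induction so are all the others. These are the conditions defining $\mathcal C_N$, up to translation, and they are also sufficient for equality. ∎

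At fixed $N$, the space $\mathcal C_N$ is therefore the joint eigenspace

$$D_0=0,\qquad2D_2+D_4=2N-2,\qquad P_\uparrow+P_\downarrow=N(N+1).\tag{S11}$$

Its states also have $D_1=D_3=0$.

*Proof of Theorem 2.* In $K_1$, set aside the terms $M_S(1-\Pi_S^1)$. They annihilate every state with $D_0=D_1=0$. They continue to do so after any rotation that conserves $D_0$ and $D_1$. By Eq. (S7), what remains is

$$H_0+\sum_{r=1}^4J^{2r}E_r+J^8\tilde X+O(J^{10}),\tag{S12}$$

where each term of $\tilde X$ keeps a subset of the matrix elements of a term of $X_4$.

We apply Lemma 3 three more times, with $Q=E_r$ for $r=2,3,4$. At stage $r$, every term commutes with $H_0,E_1,\dots,E_{r-1}$. These diagonal operators are unaffected by the rotation. We set them aside and divide the rest by $J^{2r}$.

For $r=2$, take $B=J^2E_3+J^4E_4$ and $V=J^4\tilde X+O(J^6)$. For $r=3$, take $B=J^2E_4$ and $V=J^2\tilde X+O(J^4)$. By Eq. (S5), the corrections $J^{2r}B'$ are $O(J^{12})$ and $O(J^{10})$, respectively. Each stage thus reproduces the form (S12), with $\tilde X$ replaced by its average.

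By Lemma 2(b), all terms now conserve $D_0,\dots,D_3$. Let $\Pi^3_S$ exclude opposite spins at distances 0, 1 and 3 from $S$. As before, split each term of $J^8\tilde X+O(J^{10})$ with this projector, and set aside the part that annihilates states with $D_0=D_1=D_3=0$. Lemma 1(c) gives $\tilde X\Pi^3=0$. We can therefore carry out the stage $r=4$ with $B=0$ and $V=O(J^2)$.

The total rotation $W$ has size $O(J)$, and

$$WHW^\dagger=K+K^\perp+R .$$

Here $K$ conserves $P_\uparrow,P_\downarrow,D_0,\dots,D_4$. The Hermitian operator $K^\perp$ collects the two rotated sets of projected-out terms, and it annihilates $\mathcal C_N$. By Eq. (S11), $K+K^\perp$ leaves $\mathcal C_N$ invariant. Thus $H'=H-W^\dagger RW$ leaves $W^\dagger\mathcal C_N$ exactly invariant.

Let $s_x$ project onto single occupancy of a site $x\in\{2,4,\dots,2N\}$. For every normalized $\phi\in\mathcal C_N$, Eq. (7) gives

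$$\|(1-s_x)W^\dagger\phi\|=\|(s_x-Ws_xW^\dagger)\phi\|\le CJ .$$

Under $H'$, the site is therefore singly occupied with probability at least $1-CJ^2$ at all times. By Duhamel's formula and Eq. (10) applied to $H$, the evolutions of $s_x$ under $H$ and $H'$ differ in norm by at most $Ct(1+Jt)\|W^\dagger RW\|_0$. By Eq. (S6), this is at most $CJ^{10}$ for $t\le t_*$. Summing over the $N$ sites proves Eq. (4).

Finally, let $\eta\in\mathcal C_N$ be a configuration. In $W^\dagger\eta$, each of the $N$ modes occupied in $\eta$ is empty with probability at most $CJ^2$. Hence $1-|\langle\eta|W^\dagger\eta\rangle|^2\le CNJ^2$. Up to a phase, the two states stay within distance $CJ\sqrt N$ at all times. It follows that $\|(1-s_x)e^{-iHt}\eta\|^2\le CNJ^2$ for $t\le t_*$, which is the last claim. ∎

### S7. Resonant regime

For the parameters of Theorem 3,

$$H=H_0^{\rm res}+JT-\frac{8J^2}{3\Delta}D_0,\qquad H_0^{\rm res}=\Delta(P_\uparrow+P_\downarrow+2D_0).$$

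Every hop changes $H_0^{\rm res}/\Delta$ by an odd integer. Three Schrieffer-Wolff steps, forming a rotation of size $O(J)$, therefore give

$$H_0^{\rm res}+\frac{J^2}{\Delta}h+O(J^4).\tag{S13}$$

The operator $h$ commutes with $H_0^{\rm res}$. Between degenerate configurations, its elements are those of $-\frac83D_0$ plus $-\sum_mT_{fm}T_{mi}/e_m$, where $e_m$ is the intermediate excitation energy in units of $\Delta$. This is the resonant Hamiltonian of Ref. [6], with its term $8J^2D_0/(3\Delta)$ cancelled by the shift of $U$.

*Tilings.* Contributions of hops on disjoint bonds cancel. In terms of site occupations, the remaining resonant pairs of hops that move charge are

$$1y1\leftrightarrow2y0\quad(y=0,1,2),\qquad102\leftrightarrow021,\qquad201\leftrightarrow120 .$$

Cover the sites $2,\dots,2N+1$ by the tiles

$$\mathsf a=10,\qquad\mathsf b=2000,\qquad\mathsf c=021000,\qquad\mathsf d=011100 .$$

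No tile is a prefix of another, so a tiling is unique when it exists. A CDW consists only of $\mathsf a$ tiles.

A three-site window that crosses a tile boundary, including either end of the cloud, has the form $10y$, $00y$ or $0y0$. Of these, only $101$ and $102$ admit a move. Inside tiles, the active windows are $200$, $021$, $210$ and $111$. The tilings are therefore closed under $h$, with the moves

$$\mathsf{aa}\leftrightarrow\mathsf b,\qquad\mathsf{ab}\leftrightarrow\mathsf c,\qquad\mathsf c\leftrightarrow\mathsf d .$$

A reduced description of the quarter-filled sector, in which atoms never occupy adjacent sites, appears in Ref. [8]. The tiles $\mathsf c$ and $\mathsf d$ are the ones that change the imbalance. Writing $n_{\mathsf a},\dots,n_{\mathsf d}$ for the tile numbers,

$$N=n_{\mathsf a}+2n_{\mathsf b}+3(n_{\mathsf c}+n_{\mathsf d}),\qquad N_o=2(n_{\mathsf c}+n_{\mathsf d}).\tag{S14}$$

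Including spins, the number of tiled configurations obeys $f_N=2f_{N-1}+f_{N-2}+10f_{N-3}$. It grows more slowly than $3.3^N$, whereas the quarter-filled Hilbert space grows at the rate $256/27$ per atom. This proves the exponentially small connectivity found numerically in Ref. [6].

*Matrix elements.* Every tile ends in an empty site, so diagonal energies add over tiles. Summing the virtual hops and including $-\frac83D_0$ gives

$$\mathsf a:\ 1-1=0,\qquad\mathsf b:\ 2+\tfrac23-\tfrac83=0,\qquad\mathsf c:\ \tfrac23-1-1-\tfrac83=-4 .$$

On the three spins of $\mathsf d$, the result is $-\frac83(\pi_{12}+\pi_{23})$, where $\pi_{ij}$ is a singlet projector. The operator $\pi_{12}+\pi_{23}$ has eigenvalues $0$, $\frac12$ and $\frac32$.

The move $\mathsf{aa}\to\mathsf b$ acts only on the singlet and has amplitude of modulus $\sqrt2$. The move $\mathsf{ab}\to\mathsf c$ has two paths, with $e_m=1$ and $-3$, and modulus $\frac23$. The move $\mathsf c\to\mathsf d$ has two paths with $e_m=1$. If the single atom of $\mathsf c$ has spin up, they sum to

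$$|{\uparrow\uparrow\downarrow}\rangle-2|{\uparrow\downarrow\uparrow}\rangle+|{\downarrow\uparrow\uparrow}\rangle .$$

This vector has norm $\sqrt6$ and satisfies $\pi_{12}+\pi_{23}=\frac32$. By spin-rotation symmetry, only its doublet is ever populated in a $\mathsf d$ tile, and that doublet has energy $-4$. On the resulting invariant space,

$$h=h_1+h_2+h_3-4(n_{\mathsf c}+n_{\mathsf d}),$$

where $h_1,h_2,h_3$ implement the three moves with amplitudes $\sqrt2$, $\frac23$ and $\sqrt6$.

*Proof of Theorem 3.* Each move at a given position has the form $g(u+u^\dagger)$, with $u$ a partial isometry. For any $y>0$, this is at most $y\,u^\dagger u+(g^2/y)\,uu^\dagger$. Taking $y=\frac43,\frac76,\frac94$ for the three moves gives

$$h_1\le\tfrac43\Sigma+\tfrac32n_{\mathsf b},\qquad h_2\le\tfrac76n_{\mathsf{ab}}+\tfrac8{21}n_{\mathsf c},\qquad h_3\le\tfrac94n_{\mathsf c}+\tfrac83n_{\mathsf d}.$$

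Here $\Sigma$ is the sum of the singlet projectors on neighboring $\mathsf a$ tiles, and $n_{\mathsf{ab}}$ counts occurrences of $\mathsf{ab}$.

Consider a maximal string of $m$ tiles $\mathsf a$. Grouping its projectors in adjacent pairs shows that it contributes at most $\frac34m-\frac12$ to $\Sigma$. If there are $s$ such strings, then $\frac43\Sigma\le n_{\mathsf a}-\frac23s$. Since $n_{\mathsf{ab}}\le s$ and $n_{\mathsf{ab}}\le n_{\mathsf b}$, we also have $\frac76n_{\mathsf{ab}}\le\frac23s+\frac12n_{\mathsf b}$. Using $\frac8{21}+\frac94<\frac83$ and Eq. (S14), we obtain the operator inequality

$$h\le n_{\mathsf a}+2n_{\mathsf b}-\tfrac43(n_{\mathsf c}+n_{\mathsf d})=N-\tfrac{13}6N_o .$$

Every CDW state has $\langle h\rangle=0$, and the effective evolution conserves this value. Hence $\langle N_o\rangle_t\le6N/13$, which is Eq. (5).

For the full Hamiltonian, apply Eq. (10) with $g=O(J^2)$ to each density $n_x$, $x=2,4,\dots,2N$. Undoing the rotation of the observable costs $CJ$, and undoing that of the initial state costs $CJ(1+J^2t)$. By Duhamel's formula, the remainder in Eq. (S13) costs $CJ^4t(1+J^2t)$. The total error per site is at most $C(J+J^3t)$ when $J^3t\le1$, and for later times the claim is trivial. These sites carry all the even-site atoms of a tiling, so summing over them completes the proof. ∎
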